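\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{conv}{Conventions}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Fiber-type arrangements without braids]
{Fiber-Type Arrangements and Orbit Configuration Spaces without Braids}
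\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D.~Cohen's theorems that the group of a
fiber-type arrangement is strongly poly-free, and that its lower central
series Lie algebra is an iterated extension of free Lie algebras with
explicit quadratic relations.  The proof uses only small tubes about the
hyperplanes.  Deleting the tubes leaves a compact surface carrying the
monodromy.  The boundary of a tube is the product of the base with a
sphere, and the bracket relations say that these two factors commute.
The same argument computes loop space homology, so it establishes both
sides of the isomorphism conjectured by Xicot\'encatl for orbit
configuration spaces.  Nothing about braid groups or classical
configuration spaces is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\A$ be a finite set of affine hyperplanes in $\C^\ell$, with
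complement $M(\A)$.  The arrangement is of {\em fiber type} if $M(\A)$ is
built from a point by $\ell$ successive linear fibrations, with fibers
punctured planes.  The numbers of punctures $d_1,\dots,d_\ell$ are its
{\em exponents}.  Letting the variables in the equations of $\A$ range
over $\C^k$ produces a subspace arrangement, with complement $M^k(\A)$.
For the monomial arrangement, this complement is the orbit configuration
space of a finite cyclic group acting on $\C^k\setminus\{0\}$.

The purpose of this paper is to give a simpler proof of the following
result.

\begin{thm*}
Let $\A$ be a fiber-type arrangement with exponents $d_1,\dots,d_\ell$,
and let $G=\pi_1(M(\A))$.
\begin{enumerate}
\item The group $G$ is strongly poly-free.
\item The Lie algebra $\gr G$ is the integral holonomy Lie algebra of
$\A$.  Additively, it is the direct sum of free Lie algebras of ranks
$d_1,\dots,d_\ell$.
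\item For $k\ge2$, the Lie algebra of primitives
$PH_*(\Omega M^k(\A))$ is isomorphic to $\gr G$, after regrading.
\end{enumerate}
\end{thm*}

Parts (1) and (2), and part (3) for monomial arrangements, are the
results by which Cohen \cite{Co} settled two conjectures.  Part (1)
gives the vanishing of the Whitehead group of $G$, predicted by Aravinda,
Farrell, and Roushon \cite{AFR}.  The monomial case of (3) was predicted
by Xicot\'encatl \cite{Xi}.  Part (1) was also obtained by Farrell and
Roushon \cite[Theorem~5.3]{FaR}.  Part (2) may also be found in Jambu and
Papadima \cite{JP}, and the general case of (3) is due to Cohen, Cohen,
and Xicot\'encatl \cite{CCX}.

In \cite{Co}, each fibration is realized as a pullback of a
Fadell--Neuwirth bundle \cite{FN}.  Part (1) is then reduced by induction
to the case of pure braid groups, which is quoted from \cite{AFR}.
Part (2) is obtained by computing braid monodromy from wiring diagrams
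and applying the Artin representation, and the answer is compared with
the loop space calculation of \cite{Xi}.  The most economical route to
(2) and (3) known to us is that of \cite{CCX}, whose pullback method has
recently been applied to toric arrangements \cite{BCD}.  It avoids wiring
diagrams, but takes as input two theorems on configuration spaces: the
description of the Lie algebra of the pure braid group by Kohno
\cite{Ko}, and its loop space counterpart, due to Fadell and Husseini
\cite{FH} and to Cohen and Gitler \cite{CG}.

We dispense with the pullback and with all of these inputs.  Each
puncture in the fiber is the value of a function on the base $X$, so a
small sphere about it sweeps out a copy of $X\times S^{2k-1}$ in the
total space.  Classes from the two factors commute.  Written in the basis
dual to linking numbers, this is exactly the list of defining relations,
for every $k\ge1$ at once.  The theorems on configuration spaces just
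mentioned become special cases.  Beyond elementary homotopy theory, the
proof of the Theorem quotes only classical facts about free groups,
tensor algebras, and wedges of spheres, listed in
Section~\ref{subsec:additive}.

The main saving is in (2) and (3).  The proof of (1) in \cite{Co} is
already brief, and we only remove the induction and the appeal to the
pure braid case, by means of a classical isotopy.  To pass from (1) to
the Whitehead group we quote the same general theorem of \cite{AFR} as
Cohen does.  We do not simplify that theorem.

Several ingredients have clear antecedents.  That a meridian commutes
with a longitude is familiar from knot theory, and maps from products of
spheres were used by F.~Cohen to obtain relations for configuration
spaces, see \cite{CG}.  Our linking number calculation parallels
\cite[Proposition~3.4]{CCX}.  The additive splitting is due to Falk and
Randell \cite{FR} for $k=1$, and appears in \cite{CCX} for $k\ge2$; we
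include proofs.  The final spanning argument is standard for holonomy Lie
algebras, compare \cite{GL}.  What we add is the use of one tube over the
whole base, which replaces the reduction to braids.

\begin{conv}
Homology and Lie algebras are taken over $\Z$, and $L(d)$ is the free Lie
algebra of rank $d$.  The lower central series of a group $G$ is
$\gamma_nG$, and $\gr G=\bigoplus_{n\ge1}\gamma_nG/\gamma_{n+1}G$.
\end{conv}

\section{Fiber-Type Arrangement Groups}

\subsection{The Tower and its Monodromy}
\
\medskip

In this section, we put the equations of a fiber-type arrangement in
triangular form and write down the monodromy.

\begin{defn}
The empty arrangement in $\C^0$ is {\em fiber-type}.  An arrangement $\A$
in $\C^\ell$ is {\em fiber-type} if, in suitable coordinates, forgetting
$x_\ell$ makes $M(\A)$ a fiber bundle over $M(\B)$, where $\B$ is a
fiber-type arrangement in $\C^{\ell-1}$.
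\end{defn}

The hyperplanes of $\A$ whose equations omit $x_\ell$ are those of $\B$.
The others are graphs of distinct affine functions on $\C^{\ell-1}$.  All
fibers have the same number of punctures, so the difference of two of
these functions has no zero on $M(\B)$.  Its zero set is therefore empty
or a hyperplane of $\B$.  By induction,
$\A=\HH_1\sqcup\dots\sqcup\HH_\ell$, where $|\HH_j|=d_j$ and each
$K\in\HH_j$ is the zero set of a function
\[
\alpha_K=x_j-g_K(x_1,\dots,x_{j-1}),\qquad g_K\text{ affine}.
\]
We say that $K$ has {\em level} $j$ and {\em root} $g_K$.  For distinct
$K,K'\in\HH_j$,
\begin{equation}\label{eq:roots}
g_K-g_{K'}=c\quad\text{or}\quad g_K-g_{K'}=c\,\alpha_H,
\qquad\text{with $c\in\C^*$ and $H$ of level $<j$.}
\end{equation}

Fix $k\ge1$, and let $V=\C^k$.  Evaluate affine functions on vectors
$x_i\in V$ coordinatewise, so that a constant $c$ stands for $c\one$,
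where $\one=(1,\dots,1)$.  Put
\[
M_j=\{x\in V^j\mid \alpha_H(x)\ne0\text{ for all $H$ of level $\le j$}\}.
\]
Then $M_0$ is a point and $M_\ell=M^k(\A)$.  When considering a single
stage of this tower, we write $X=M_{j-1}$ and $E=M_j$.  Thus
\[
E=\{(x,z)\in X\times V\mid z\ne g_K(x)\text{ for all }K\in\HH_j\},
\]
and the $d_j$ points $g_K(x)$ are distinct by \eqref{eq:roots}.  The
projection $p:E\to X$ has the section
\[
s(x)=\bigl(x,R(x)\one\bigr),\qquad R(x)=1+\sum_{K\in\HH_j}|g_K(x)|.
\]
Let $i:U\hookrightarrow E$ be the inclusion of the fiber over the
basepoint of $X$.

\begin{lem}\label{lem:mono}
The map $p$ is a fiber bundle projection.  If $k=1$, the monodromy along
any loop is represented by a diffeomorphism of a compact planar surface
$\Sigma$, a deformation retract of $U$, which is the identity on
$\partial\Sigma$.
\end{lem}

\begin{proof}
Given $y\in X$, choose $\delta>0$ so that the points $g_K(y)$ are more
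than $4\delta$ apart.  Let $\chi:V\to[0,1]$ be smooth, with $\chi(v)=1$
for $|v|\le\delta$ and $\chi(v)=0$ for $|v|\ge2\delta$.  Set
\[
h_{y,x}(z)=z+\sum_{K\in\HH_j}\chi\bigl(z-g_K(y)\bigr)
\bigl(g_K(x)-g_K(y)\bigr).
\]
For $x$ near $y$, the sum is a contraction in $z$.  So $h_{y,x}$ is a
diffeomorphism of $V$, and both it and its inverse vary continuously with
$x$.  It translates the $\delta$-ball about $g_K(y)$ to the $\delta$-ball
about $g_K(x)$.  Hence $(x,z)\mapsto(x,h_{y,x}(z))$ trivializes $p$ near
$y$.

Now let $k=1$, and let $\omega$ be a loop in $X$.  Use one $\delta$ for
all points of $\omega$, and let $D$ be a closed disk containing in its
interior all the $2\delta$-disks about the roots along $\omega$.  For a
sufficiently fine subdivision $0=t_0<\dots<t_n=1$, define $f_0=\id$ and
$f_t=h_{\omega(t_a),\omega(t)}\circ f_{t_a}$ for $t_a\le t\le t_{a+1}$.
Then $(t,z)\mapsto(\omega(t),f_t(z))$ transports $U$ along $\omega$, so
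$f_1$ is the monodromy.  It is the identity outside $D$ and on the
$\delta$-disks about the punctures.  Take $\Sigma$ to be $D$ with the
interiors of these disks removed.
\end{proof}

\begin{rem}
The pullback theorems \cite[Theorems~1.1.5 and 2.1.2]{Co} admit no
shortening, and will not be used.  We recall their proof for
completeness.  Let $F(Y,d)$ be the space of $d$ distinct ordered points
in a manifold $Y$, and let $g:X\to F(Y,d)$ be continuous.  The pullback
of $F(Y,d+1)\to F(Y,d)$ along $g$ consists of the triples $(x,g(x),z)$
with $z$ different from each entry of $g(x)$.  Deleting the middle entry
identifies it with $E$ when $g$ lists the roots.  It is identified
likewise with an orbit configuration space when $g$ lists the orbits of
the coordinates of $x$.  In these terms, $f_1$ is the mapping class of
the pure braid $g\circ\omega$.
\end{rem}

\subsection{The Groups are Strongly Poly-Free}
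\
\medskip

Here $k=1$.  The following notion was introduced in \cite{AFR}.

\begin{defn}
A group $G$ is {\em strongly poly-free} if it has normal subgroups
$G=N_0\ge N_1\ge\dots\ge N_\ell=1$ with the following property.  Each
$N_{j-1}/N_j$ is free of finite rank, and for each $w\in G$ it can be
identified with the fundamental group of a compact surface with nonempty
boundary, so that conjugation by $w$ is induced, up to an inner
automorphism, by a diffeomorphism.
\end{defn}

Since $p$ has a section, its homotopy sequence gives a split extension
\begin{equation}\label{eq:ext}
1\to\pi_1(U)\to\pi_1(E)\to\pi_1(X)\to1.
\end{equation}
As in any bundle, the outer action in \eqref{eq:ext} is induced by the
monodromy.

\begin{thm}\label{thm:SPF}
If $\A$ is fiber-type, then $G=\pi_1(M(\A))$ is strongly poly-free.
\end{thm}

\begin{proof}
Let $N_j$ be the kernel of the surjection $G\to\pi_1(M_j)$.  This
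surjection identifies $N_{j-1}/N_j$ with the kernel
$\pi_1(U)=\pi_1(\Sigma)$ in \eqref{eq:ext}, and carries conjugation by
$w$ to conjugation by the image of $w$.  Lemma~\ref{lem:mono} provides
the diffeomorphism.
\end{proof}

By \cite[Theorem~1.3]{AFR}, every strongly poly-free group $G$ satisfies
$\Wh(G\times\Z^m)=0$ for all $m\ge0$.  This yields

\begin{cor}
If $G$ is the group of a fiber-type arrangement, then
$\Wh(G\times\Z^m)=0$ for all $m\ge0$.
\end{cor}

\begin{rem}
The corollary also follows from the Farrell--Jones conjecture for
normally poly-free groups \cite{BKW}.  That result needs no surfaces, but
it rests on the conjecture for all free-by-cyclic groups, and it does not
give Theorem~\ref{thm:SPF}.
\end{rem}

\section{Lie Algebras and Orbit Configuration Spaces}

\subsection{The Additive Structure}\label{subsec:additive}
\
\medskip

We now allow any $k\ge1$, and let $S$ be the unit sphere in $V$.  We use
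three classical facts.
\begin{enumerate}
\item[(a)] (Magnus, Witt \cite[Part I, Chapter IV]{Se}.)  If $\F$ is free
of rank $d$ and $I\subset\Z\F$ is the augmentation ideal, then
$\gr\F=L(d)$ and $\F\cap(1+I^n)=\gamma_n\F$.
\item[(b)] (Bott, Samelson \cite{BS}.)  For $k\ge2$, the loop space
homology of a wedge of $d$ copies of $S^{2k-1}$ is the tensor algebra on
$d$ primitive classes of degree $2k-2$, one for each sphere.
\item[(c)] (\cite[Part I, Chapters III, IV]{Se}.)  The primitives in the
tensor algebra over $\Z$ on $d$ primitive generators of even degree form
the free Lie algebra $L(d)$.
\end{enumerate}

The fiber $U$ has the homotopy type of a wedge of $d_j$ copies of $S$.
In particular, $U$ and all the $M_j$ are $(2k-2)$-connected.  For
$k\ge2$, the homotopy sequence of $p$ splits, so the map
\begin{equation}\label{eq:loops}
\Omega U\times\Omega X\to\Omega E,\qquad (a,b)\mapsto i(a)\cdot s(b),
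\end{equation}
is a weak equivalence.  By (b) and induction, $H_*(\Omega M_j)$ is then
free abelian and concentrated in degrees divisible by $2k-2$.

For $Y$ one of $M_j$, $U$, $S$, $V\setminus\{0\}$, or a product of these,
define a graded Lie algebra $\Lambda(Y)=\bigoplus_{n\ge1}\Lambda_n(Y)$ by
\[
\Lambda_n(Y)=
\begin{cases}
\gamma_n\pi_1(Y)/\gamma_{n+1}\pi_1(Y)&\text{if $k=1$,}\\
PH_{n(2k-2)}(\Omega Y)&\text{if $k\ge2$.}
\end{cases}
\]
The bracket is induced by the commutator, in the group or in the
Pontryagin ring.  The Hurewicz theorem gives
$\Lambda_1(Y)=H_{2k-1}(Y)$.  The functor $\Lambda$ respects free
homotopy: for $k=1$ inner automorphisms act trivially on it, and for
$k\ge2$ the spaces are simply connected.  Since $\pi_1$ and $\Omega$
preserve products, we have
\begin{equation}\label{eq:product}
[\Lambda(Y),\Lambda(Y')]=0\quad\text{in }\Lambda(Y\times Y').
\end{equation}
By (a)--(c), $\Lambda(U)=L(d_j)$ is freely generated by the classes of
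small spheres about the punctures.

\begin{lem}\label{lem:split}
The map $i_*+s_*:\Lambda(U)\oplus\Lambda(X)\to\Lambda(E)$ is an additive
isomorphism.
\end{lem}

\begin{proof}
For $k\ge2$, the map \eqref{eq:loops} induces an isomorphism of
coalgebras $H_*(\Omega U)\otimes H_*(\Omega X)\cong H_*(\Omega E)$.  The
primitives of a tensor product of connected coalgebras are the direct sum
of those of the factors.

For $k=1$, we use the classical stability argument of Kaloujnine.  Write
\eqref{eq:ext} as $\Pi=\F\rtimes Q$.  By Lemma~\ref{lem:mono}, $Q$ acts
trivially on $H_1(\F)=I/I^2$, which is generated by boundary circles of
$\Sigma$.  So it acts trivially on each $I^m/I^{m+1}$.  Let $\Pi$ act on
$\Z\F$ by $(fq)\cdot v=fqvq^{-1}$, and let $J_n$ be the set of additive
endomorphisms of $\Z\F$ sending $I^m$ into $I^{m+n}$ for all $m\ge0$.
Then $\Pi$ acts by elements of $1+J_1$.  The identity
\[
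aba^{-1}b^{-1}-1=\bigl((a-1)(b-1)-(b-1)(a-1)\bigr)a^{-1}b^{-1}
\]
shows inductively that $\gamma_n\Pi$ acts by elements of $1+J_n$.
Evaluating at $1\in\Z\F$, we find that $f\in\F\cap\gamma_n\Pi$ implies
$f-1\in I^n$, whence $f\in\gamma_n\F$ by (a).  If $fq\in\gamma_n\Pi$,
then $q\in\gamma_nQ$ by projection, and so $f\in\gamma_n\F$.  Thus
$\gamma_n\Pi=\gamma_n\F\rtimes\gamma_nQ$ for all $n$, as required.
\end{proof}

For $H$ of level at most $j$, the map $\alpha_H:M_j\to V\setminus\{0\}$
induces the {\em linking number}
\[
w_H:\Lambda_1(M_j)\to\Lambda_1(V\setminus\{0\})=\Z.
\]
A small sphere in $U$ about the root $g_K$ has $w_K=1$, and all its other
linking numbers vanish.  For $H$ of level less than $j$, we have
$w_H\circ s_*=w_H$.  For $K\in\HH_j$, we have $w_K\circ s_*=0$, because
the first coordinate of $\alpha_K\circ s$ has positive real part.  By
Lemma~\ref{lem:split} and induction, $\Lambda_1(M_j)$ therefore has a
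basis $\{e_H\}$ dual to the $w_H$.  The small spheres represent the $e_K$
with $K\in\HH_j$, and $s_*e_H=e_H$.  Iterating Lemma~\ref{lem:split}, we
obtain an additive isomorphism
\begin{equation}\label{eq:Phi}
\Phi:L(d_1)\oplus\dots\oplus L(d_\ell)\to\Lambda(M_\ell).
\end{equation}
On $L(d_j)$, it is the Lie algebra map sending the free generators to the
$e_K$, $K\in\HH_j$.

\subsection{The Bracket Relations}
\
\medskip

The next lemma takes the place of the braid monodromy calculations.

\begin{lem}\label{lem:tube}
Let $K\in\HH_j$, and let $H$ have level less than $j$.  Then, in
$\Lambda(M_\ell)$,
\begin{equation}\label{eq:rel}
\Bigl[\,e_H+\sum_{K'\in\HH_j,\ K'\supset H\cap K}e_{K'}\,,\ e_K\Bigr]=0.
\end{equation}
\end{lem}

\begin{proof}
The sections preserve the classes $e_H$, so we may work in $E=M_j$.  Let
$\epsilon$ be a positive continuous function on $X$, smaller than the
distance between any two roots of level $j$.  Consider the tube
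\[
\tau:X\times S\to E,\qquad \tau(x,u)=\bigl(x,\,g_K(x)+\epsilon(x)u\bigr).
\]
It sends the fundamental class of $S$ to $e_K$.  Fix $u\in S$, write
$\sigma=\tau(\,\cdot\,,u)$, and let $a=\sigma_*e_H$.  By
\eqref{eq:product}, $[a,e_K]=0$.

It remains to find the linking numbers of $a$.  Those of level less than
$j$ agree with those of $e_H$, since $\sigma$ is a section of $p$.  Next,
$\alpha_K\circ\sigma=\epsilon u$ takes values in a ray, so $w_K(a)=0$.
For any other $K'\in\HH_j$, the map
\[
\alpha_{K'}\circ\sigma=g_K-g_{K'}+\epsilon u
\]
is linearly homotopic in $V\setminus\{0\}$ to $g_K-g_{K'}$.
Multiplication by $c\in\C^*$ is homotopic to the identity of
$V\setminus\{0\}$.  So by \eqref{eq:roots}, $w_{K'}(a)=1$ if $g_K-g_{K'}$
is a multiple of $\alpha_H$, and $w_{K'}(a)=0$ otherwise.  The first case
occurs precisely when $K'\supset H\cap K$.  Hence $a+e_K$ is the first
entry of the bracket in \eqref{eq:rel}.
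\end{proof}

\begin{thm}\label{thm:Lie}
For every $k\ge1$, the Lie algebra $\Lambda(M^k(\A))$ is presented by the
generators $e_H$, $H\in\A$, and the relations \eqref{eq:rel}.  The
generators of level $j$ generate a free Lie subalgebra $L(d_j)$, and
additively $\Lambda(M^k(\A))=\bigoplus_jL(d_j)$.  In particular, for
$k\ge2$,
\[
\gr\pi_1(M(\A))\cong PH_*(\Omega M^k(\A)),
\]
with degree $n$ on the left corresponding to degree $n(2k-2)$ on the
right.
\end{thm}

\begin{proof}
Let $\h$ be the Lie algebra with this presentation, and let $\ff_j$ be
its subalgebra generated by the $e_K$, $K\in\HH_j$.  If $H$ has level
less than $j$, then \eqref{eq:rel} shows that the derivation $\ad e_H$
sends these generators into $\ff_j$.  So $e_H$ normalizes $\ff_j$.  A
normalizer is a subalgebra, so $[\ff_m,\ff_j]\subset\ff_j$ for $m\le j$.
Thus $\ff_1+\dots+\ff_\ell$ is a subalgebra containing all the
generators, and equals $\h$.  Consider the maps
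\[
L(d_1)\oplus\dots\oplus L(d_\ell)\longrightarrow\h\longrightarrow
\Lambda(M_\ell),
\]
the second of which exists by Lemma~\ref{lem:tube}.  The first is onto,
and the composite is the bijection $\Phi$ of \eqref{eq:Phi}.  Hence both
are bijective.  Finally, $\h$ does not depend on $k$.
\end{proof}

For $k=1$, the $e_H$ are the classes of meridians, and this is
\cite[Theorem~2.3.8]{Co}.  For a codimension two intersection $W$ of
hyperplanes of $\A$, put $e_W=\sum_{H\supset W}e_H$.  The {\em integral
holonomy Lie algebra} of $\A$ has generators $e_H$ and relations
$[e_W,e_H]=0$ for $H\supset W$.

\begin{cor}
If $\A$ is fiber-type, then $\gr\pi_1(M(\A))$ is the integral holonomy
Lie algebra of $\A$.
\end{cor}

\begin{proof}
Given $W$, let $K\supset W$ have maximal level $j$.  Some $H\supset W$
has lower level; if a second hyperplane of level $j$ contains $W$, this
follows from \eqref{eq:roots}.  There is only one such $H$, since
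otherwise $W\subset K$ would be invariant under translation of $x_j$.  So
the relations $[e_W,e_{K'}]=0$, for $K'\supset W$ of level $j$, are of
the form \eqref{eq:rel}.  Their sum gives $[e_W,e_H]=0$.  Conversely,
every relation \eqref{eq:rel} arises in this way from $W=H\cap K$, since
no hyperplane of higher level than $K$ contains $H\cap K$.
\end{proof}

\subsection{The Monomial Arrangements}
\
\medskip

Let $\Gamma=\Z/r\Z$ act on $\C^k\setminus\{0\}$ through
$\zeta=\exp(2\pi\sqrt{-1}/r)$.  The {\em orbit configuration space}
$F_\Gamma(\C^k\setminus\{0\},n)$ is the space of $n$-tuples of nonzero
vectors with pairwise distinct orbits.  It equals $M^k(\A)$, where $\A$
consists of the hyperplanes
\[
x_l=0\quad(1\le l\le n),\qquad
x_l=\zeta^px_i\quad(1\le i<l\le n,\ p\in\Z/r\Z).
\]
Call the corresponding generators $Z_l$ and $A_{i,l}^{(p)}$.  The roots
of level $l$ are $0$ and the $\zeta^px_i$ with $i<l$.  They satisfy
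\eqref{eq:roots}, so $\A$ is fiber-type by Lemma~\ref{lem:mono}, with
$d_l=r(l-1)+1$.  Write $P(r,n)=\pi_1(F_\Gamma(\C^*,n))$ for the pure
monomial braid group.

\begin{cor}
The Lie algebra $\gr P(r,n)$ is additively
$\bigoplus_{l=1}^nL(r(l-1)+1)$, where the $l$-th summand is generated by
$Z_l$ and the $A_{i,l}^{(p)}$.  Its defining relations are
\begin{align*}
\Bigl[Z_j+Z_l+\sum_pA_{j,l}^{(p)},\,T\Bigr]&=0
&&\text{for $j<l$ and $T=Z_l,\ A_{j,l}^{(q)}$,}\\
\bigl[A_{i,j}^{(p)}+A_{i,l}^{(p+q)}+A_{j,l}^{(q)},\,T\bigr]&=0
&&\text{for $i<j<l$ and $T=A_{i,l}^{(p+q)},\ A_{j,l}^{(q)}$,}\\
\bigl[A_{i,j}^{(p)},A_{m,l}^{(q)}\bigr]&=0
&&\text{for $\{i,j\}\cap\{m,l\}=\emptyset$,}\\
\bigl[Z_m,A_{i,j}^{(p)}\bigr]&=0
&&\text{for $m\ne i,j$.}
\end{align*}
For $k\ge2$, it is isomorphic, after regrading, to
$PH_*(\Omega F_\Gamma(\C^k\setminus\{0\},n))$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:Lie}, we need only see which roots of level $l$ agree
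on a hyperplane of level $j<l$.  On $x_j=0$, the roots $0$ and
$\zeta^px_j$ all agree.  On $x_j=\zeta^px_i$, the roots $\zeta^qx_j$ and
$\zeta^{p+q}x_i$ agree for each $q$.  These coincidences give the first
two families.  There are no others, and the remaining roots give the last
two families.
\end{proof}

This recovers \cite[Theorem~2.3.6 and Corollary~2.3.7]{Co}, together with
the description of the primitives which is quoted there from \cite{Xi}.

\end{document}
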